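\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\E}{\mathbb E}
\newcommand{\T}{\mathbb T}
\newcommand{\D}{\mathbb D}

\title{A short proof of existence and uniqueness\\
of recursive utilities under thin tails}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
This paper gives a short proof of the theorem of \citet{C22} that the robust
(risk-sensitive) utility recursion has a unique solution when utility growth has thin
tails. The proof iterates two one-period moment inequalities, one for the recursion and
one for its subgradient. It also gives more than the original: uniqueness holds among
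all functions with exponential moments of every order, and utility growth need only
have such moments itself. The same argument covers models with learning and ambiguity,
and its first half gives existence for Epstein--Zin preferences.
\end{abstract}

\section{Introduction}

A recursive utility is specified by an equation that it must satisfy, so a model built
on one is complete only when that equation is known to have exactly one solution in a
stated class. For robust preferences, and for Epstein--Zin preferences with unit
intertemporal elasticity of substitution (IES), the equation is
\begin{equation}\label{e:rec}
 v(x)=\beta\log\E\left[\left.e^{v(X_{t+1})+\alpha u(X_t,X_{t+1})}\right|X_t=x\right]
 =:\T v(x),
\end{equation}
where $X$ is a stationary Markov process, $u$ is growth in per-period utility,
$\beta\in(0,1)$, and $\alpha\in\mathbb R$. When $u$ is bounded, $\T$ is a sup-norm
contraction. In most asset pricing models neither $u$ nor $v$ is bounded.

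\citet{C22} treated the unbounded case by working in exponential Orlicz
classes.\footnote{For results under boundedness or compactness conditions, see
\citet{MM10} and \citet{BS20}. Statement numbers from \citet{C22} refer to the arXiv
version dated August 17, 2021.} His main result, Theorem 4.1, derives existence,
uniqueness and stability from a single tail condition on $u$. For existence, he builds
a supersolution as an infinite series, verifies it with a H\"older inequality for
infinite products, and proves that $\T$ and the lattice order are continuous in the
Orlicz norm. For uniqueness, he bounds the $n$th power of a subgradient of $\T$ by
applying H\"older's inequality to a product of $n$ likelihood ratios. This calls for a
truncation argument to control moments whose order grows with $n$, and it is the source
of the restriction to tail exponents greater than one.

Our proof needs none of these steps. We follow one exponential moment through one
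period at a time. Under $\T$, the new moment is at most a weighted average of the old
moment and a constant. Under the subgradient, suitably rescaled, it is at most a
weighted geometric average of the old moment and a constant. In both cases the moment
stays bounded under iteration. The first bound gives existence by Fatou's lemma. The
second gives stability, and hence uniqueness.

Several ingredients are borrowed. The function classes, the subgradient, the Jensen
inequality in Lemma \ref{l:jensen}, the time-additive lower bound, and the passage from
stability to uniqueness all appear in \citet{C22}, who builds on \citet{K64} and
\citet{A76}. He also uses a one-period estimate like (\ref{e:geo}) below, to show that
the subgradient is a bounded operator. What we add is that one-period estimates, with
the right weights, can simply be iterated. Our bound for $\T$ is a drift inequality of
Foster--Lyapunov type \citep{MT93}. Combining exponential a priori bounds with monotone
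limits is familiar from quadratic backward stochastic differential equations, where
exponential moments of all orders also give uniqueness for convex generators
\citep{BH06,BH08}.

Section \ref{s:example} shows by example how large a uniqueness class one can hope for,
and Section \ref{s:prelim} states two lemmas. Section \ref{s:robust} contains the main
theorem. Sections \ref{s:learn} and \ref{s:ez} obtain the other two theorems of
\citet{C22}, on learning and on Epstein--Zin preferences, by the same method. Proofs are
collected in Appendix \ref{s:proofs}. They rely on no result from that paper.

\section{Non-uniqueness without thin tails}\label{s:example}

Let $u=0$ and $X_{t+1}=\varrho X_t+\varepsilon_{t+1}$, with $0<|\varrho|<1$ and i.i.d.\
$N(0,1)$ shocks. Clearly $v=0$ solves (\ref{e:rec}). For $b<1/2$,
\[
 \E\left[\left.e^{bX_{t+1}^2}\right|X_t=x\right]
 =(1-2b)^{-1/2}\exp\left(\frac{b\varrho^2x^2}{1-2b}\right),
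\]
so a second solution is
\[
 v(x)=-\frac{\beta\log(\beta\varrho^2)}{2(1-\beta)}+\frac{1-\beta\varrho^2}{2}\,x^2 .
\]
Under the stationary distribution, this solution has some finite exponential moments
but not all of them.\footnote{Multiplicity of this kind is known. \citet{C22} exhibits
it in a rare-disaster model, and \citet{MS26} in a long-run risks model.} We shall see
that requiring all of them is enough to restore uniqueness.

\section{Preliminaries}\label{s:prelim}

\subsection{Notation and Orlicz classes}

Let $X_t$ and $X_{t+1}$ have the same law $\mu$. The probability space may carry other
random variables as well. Write $\E_t$ for expectation conditional on $X_t$. For a
function $f$ of the state, write $f$ for $f(X_t)$ and $f'$ for $f(X_{t+1})$.
Stationarity enters only through the fact that $f$ and $f'$ have the same law.
Equalities and inequalities hold almost surely.

For $s\ge1$ let $\phi_s(z)=\exp(|z|^s)$. The \emph{Orlicz heart} $E^{\phi_s}$ consists
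of the random variables $Z$ with $\E\phi_s(pZ)<\infty$ for all $p>0$, or equivalently
for all large $p$. It is a Banach lattice under the norm
\[
 \|Z\|_{\phi_s}=\inf\{c>0:\E\phi_s(Z/c)\le2\}
\]
\citep{KR61}. The functions of the state form a closed sublattice $E^{\phi_s}(\mu)$.
The classes shrink as $s$ grows, and $Z\in E^{\phi_1}$ means that $Z$ has exponential
moments of every order. By Jensen's inequality, conditional expectations map
$E^{\phi_s}$ into itself and do not increase the norm. The spectral radius of an
operator $\D$ on $E^{\phi_s}(\mu)$ is $\rho(\D;E^{\phi_s})=\lim_n\|\D^n\|^{1/n}$.

\subsection{A form of Jensen's inequality}

\begin{lemma}\label{l:jensen}
Let $s\ge1$ and $p\ge1$. Then: $y\mapsto\phi_s(p\log y)$ is convex on $(0,\infty)$.
Hence, for any $Z\in E^{\phi_1}$ and any $\sigma$-field $\mathcal G$,
\[
 \E\phi_s\left(p\log\E[e^Z|\mathcal G]\right)\le\E\phi_s(pZ).
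\]
\end{lemma}

\subsection{The spectral radius of a distorted expectation}

Call a random variable $m\ge0$ a \emph{change of measure} if $\E_tm=1$. It defines a
monotone linear operator $\tilde\E f=\E_t[mf']$.

\begin{lemma}\label{l:radius}
Let $s\ge1$ and $\tau\in(0,1)$, and let $m$ be a change of measure with
$\E[m^{1/(1-\tau)}]\le K<\infty$. Then: $\tilde\E$ maps $E^{\phi_s}(\mu)$ into itself,
and any product of $n$ such operators has norm at most $2K\tau^{-n}$. In particular, if
all moments of $m$ are finite, then $\rho(\tilde\E;E^{\phi_s})=1$.
\end{lemma}

\begin{remark}
Lemma 3.1 of \citet{C22} shows that $\rho(\beta\tilde\E;E^{\phi_s})<1$ when
$\max(\log m,0)$ has an exponential moment of some power $r>1$. By Lemma
\ref{l:radius}, it suffices that $m$ have one finite moment of order greater than
$1/(1-\beta)$.
\end{remark}

\section{Application 1: Robust preferences}\label{s:robust}

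\subsection{Setting}

Under the preferences of \citet{HS95,HS01}, and those of \citet{EZ89} with unit IES,
continuation values satisfy $V_t=U_t-\beta\theta\log\E_te^{-V_{t+1}/\theta}$ for some
$\theta>0$. Suppose that $X$ is a stationary Markov process and that
$U_{t+1}-U_t=u(X_t,X_{t+1})$. Substituting $V_t=U_t/(1-\beta)-\theta v(X_t)$ gives
(\ref{e:rec}) with $\alpha=-1/(\theta(1-\beta))$. In our notation,
\[
 \T f=\beta\log\E_te^{f'+h},\qquad h=\alpha u(X_t,X_{t+1}).
\]
The tail condition is
\begin{equation}\label{e:tail}
 u(X_t,X_{t+1})\in E^{\phi_r}\quad\text{for some }r\ge1.
\end{equation}
For $f\in E^{\phi_1}(\mu)$, define the worst-case change of measure and the associated
subgradient by
\[
 m_f=\exp(f'+h-\T f/\beta),\qquad \D_fg=\beta\,\E_t[m_fg'].
\]
A fixed point $v$ is \emph{stable} in $E^{\phi_s}(\mu)$ if $\rho(\D_v;E^{\phi_s})<1$.

\subsection{Existing results}

Under (\ref{e:tail}), Theorem 4.1 of \citet{C22} gives a fixed point
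$v\in E^{\phi_r}(\mu)$. When $r>1$, it adds that $v$ is unique in $E^{\phi_s}(\mu)$ for
$1<s\le r$, and that in $E^{\phi_1}(\mu)$ it is the smallest fixed point and the only
stable one. We know of no other proof of this theorem. \citet{MS26} recently gave a
simple order-theoretic treatment of a broad class of recursions. At unit IES they prove
existence and uniqueness among utilities lying between two constant multiples of
consumption, which in the present setting means bounded $v$.

\subsection{New results}

\begin{theorem}\label{t:main}
Let condition (\ref{e:tail}) hold. Then: (i) $\T$ has a fixed point
$v\in E^{\phi_r}(\mu)$, (ii) $\T$ has no other fixed point in $E^{\phi_1}(\mu)$, and
(iii) $\rho(\D_v;E^{\phi_s})=\beta$ for every $s\ge1$.
\end{theorem}

Since $E^{\phi_s}(\mu)\subseteq E^{\phi_1}(\mu)$, this contains every assertion of
Christensen's theorem. It also allows $r=1$ and rules out unstable fixed points in
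$E^{\phi_1}(\mu)$. By Section \ref{s:example}, uniqueness does not extend to functions
with only some exponential moments. The estimates in the proof also show that
fixed-point iteration converges globally, at a geometric rate.

\begin{corollary}\label{c:rate}
Let condition (\ref{e:tail}) hold, let $f\in E^{\phi_s}(\mu)$ with $1\le s\le r$, and
let $\delta\in(\beta,1)$. Then: $\|\T^nf-v\|_{\phi_s}=O(\delta^n)$ as $n\to\infty$.
\end{corollary}

\paragraph{Example: Long-run risk with Poisson disasters.}
Let utility growth be $x_t-j_{t+1}$, where $x$ is a stationary Gaussian autoregression
and the $j_t$ are i.i.d.\ Poisson with positive mean, independent of $x$. The state is
$(x_t,j_t)$. A Poisson variable has all exponential moments, but its probabilities
decay like $e^{-k\log k+O(k)}$, so it lies in no $E^{\phi_r}$ with $r>1$. Thus
(\ref{e:tail}) holds only for $r=1$. Christensen's theorem gives existence here, and
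Theorem \ref{t:main} adds uniqueness and stability. \hfill$\square$

\section{Application 2: Hidden states and ambiguity}\label{s:learn}

\subsection{Setting}

The agent now observes a signal $\varphi_t$ but not a state $\xi_t$. Beliefs are
summarized by a statistic $\hat\xi_t$, which determines the conditional law of $\xi_t$.
The next signal is drawn from a law that depends on $\xi_t$, and beliefs are updated by
a fixed rule $\hat\xi_{t+1}=\Xi(\hat\xi_t,\varphi_{t+1})$. Learning is in a steady
state, so $\hat\xi_t$ and $\hat\xi_{t+1}$ have the same law $\mu$. We use the notation
of Section \ref{s:prelim} with $\hat\xi_t$ in place of $X_t$, and put
$\mathcal G=\sigma(\hat\xi_t,\xi_t)$. For $a\ge0$ define
\[
 \mathcal SZ=\begin{cases}a^{-1}\log\E[e^{aZ}|\mathcal G],&a>0,\\
 \E[Z|\mathcal G],&a=0,\end{cases}
 \qquad\quad \mathcal RZ=\log\E_te^{\mathcal SZ}.
\]
The recursion is $v=\T v$, where
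\begin{equation}\label{e:learn}
 \T f=\beta\,\mathcal R(f'+h)
\end{equation}
and $h$ is a constant multiple of utility growth $u(\varphi_{t+1})$. The case $a>0$
covers \citet{HS07} and, at unit IES, \citet{JM12}. The case $a=0$ is the exponential
specification of \citet{KMM09}.\footnote{In the notation of \citet[Section 5]{C22},
$a=\theta/\vartheta$ and $h=\alpha u/a$ when $\vartheta<\infty$, while $a=0$ and
$h=\alpha u$ when $\vartheta=\infty$.} The subgradient is $\D_fg=\beta\,\E_t[mg']$,
where
\begin{equation}\label{e:m}
 m=e^{\mathcal SZ-\mathcal RZ}\,e^{a(Z-\mathcal SZ)}
\end{equation}
is evaluated at $Z=f'+h$.

\subsection{Existing results}

Theorem 5.1 of \citet{C22} reaches the same conclusions for (\ref{e:learn}) as his
Theorem 4.1 does for (\ref{e:rec}). Its proof uses different supersolutions for $a<1$
and for $a\ge1$.

\subsection{New results}

\begin{theorem}\label{t:learn}
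Let $u(\varphi_{t+1})\in E^{\phi_r}$ for some $r\ge1$, and let $a\ge0$. Then:
conclusions (i)--(iii) of Theorem \ref{t:main} hold for the operator (\ref{e:learn}).
\end{theorem}

\section{Application 3: Epstein--Zin preferences with non-unit IES}\label{s:ez}

\subsection{Setting}

Let $g$ be log consumption growth between $t$ and $t+1$, let $\gamma$ be relative risk
aversion, and let $\kappa=(1-\gamma)/(1-1/\mathrm{IES})\ne0$. The recursion is
\begin{equation}\label{e:ez}
 e^{w}=1-\beta+\beta\left(\E_te^{\kappa w'+(1-\gamma)g}\right)^{1/\kappa}.
\end{equation}
Following \citet{HSch12}, suppose that a function $\iota>0$ and a number $\lambda>0$
satisfy $\E_t[e^{(1-\gamma)g}\iota']=\lambda\iota$. Suppose also that the law of motion
obtained from the change of measure $e^{(1-\gamma)g}\iota'/(\lambda\iota)$ has a
stationary distribution $\tilde\mu$, and let $\tilde\E_t$ denote conditional
expectation under this law. The substitution $w=v+\kappa^{-1}\log\iota$ turns
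(\ref{e:ez}) into $v=\T v$, where
\[
 \T f=\log\left((1-\beta)\iota^{-1/\kappa}
 +b\left(\tilde\E_te^{\kappa f'}\right)^{1/\kappa}\right),
 \qquad b=\beta\lambda^{1/\kappa}.
\]

\subsection{Existing results}

The condition $b<1$ is due to \citet{HSch12}, who prove existence under integrability
conditions on $\iota$. For $\kappa<0$, Theorem 6.1 of \citet{C22} gives a thin-tailed
solution when $\log\iota$ has thin tails.

\subsection{New results}

The existence half of our argument recovers that theorem, for either sign of $\kappa$.
Like the original, it makes no claim about uniqueness.

\begin{theorem}\label{t:ez}
Let $b<1$ and $\log\iota\in E^{\phi_r}(\tilde\mu)$ for some $r\ge1$. Then: $\T$ has a
fixed point in $E^{\phi_r}(\tilde\mu)$, and so (\ref{e:ez}) has a solution in that
space.
\end{theorem}

\appendix

\section{Proofs}\label{s:proofs}

\subsection{Proofs for Section \ref{s:prelim}}

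\begin{proof}[Proof of Lemma \ref{l:jensen}]
Let $\psi(z)=\phi_s(pz)$. On $(0,1]$, the function $\psi(\log y)$ is a decreasing convex
function of a concave one, so it is convex. On $(1,\infty)$ its derivative is
$e^{-z}\,d\psi/dz$ at $z=\log y$. This is positive, and it is nondecreasing because
\[
 \frac{d}{dz}\log\frac{d\psi}{dz}=\frac{s-1}{z}+sp^sz^{s-1}\ge1\qquad(z>0),
\]
where we used $z^{s-1}\ge1+(s-1)\log z\ge1-(s-1)/z$. The two convex pieces meet at the
minimum point $y=1$, so the whole function is convex. The last claim is Jensen's
inequality applied to $e^Z$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:radius}]
Let $f\in E^{\phi_s}(\mu)$. Note that $\phi_s(\tau z)\le\phi_s(z)^\tau$. Jensen's
inequality under the distorted law, followed by H\"older's inequality and stationarity,
gives
\begin{equation}\label{e:geo}
 \E\phi_s(\tau\tilde\E f)\le\E\left[m\,\phi_s(f')^\tau\right]
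 \le K^{1-\tau}\left(\E\phi_s(f)\right)^\tau .
\end{equation}
Applying this to all multiples of $f$ shows that $\tilde\E f\in E^{\phi_s}(\mu)$. It
also shows that $\tau\tilde\E$ maps the set
\[
 B=\{f\in E^{\phi_s}(\mu):\E\phi_s(f)\le2K\}
\]
into itself. As $K\ge1$, this set contains the open unit ball. It lies in the closed
ball of radius $2K$, since by convexity
$\E\phi_s(f/(2K))\le1+\E\phi_s(f)/(2K)\le2$ for $f\in B$. So any product of operators
of the form $\tau\tilde\E$ has norm at most $2K$.

If all moments of $m$ are finite, then $\rho(\tilde\E;E^{\phi_s})\le1/\tau$ for every
$\tau<1$. The radius is at least one because $\tilde\E1=1$.
\end{proof}

\subsection{Proofs for Section \ref{s:robust}}

\begin{proof}[Proof of Theorem \ref{t:main}]
\emph{Step 1: A moment bound.} Let $1\le s\le r$, $f\in E^{\phi_s}(\mu)$ and $p\ge1$.
By Lemma \ref{l:jensen}, convexity of $\phi_s$, and stationarity,
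\[
 \E\phi_s\left(\frac{p\,\T f}{\beta}\right)\le\E\phi_s\big(p(f'+h)\big)
 \le\beta\,\E\phi_s\left(\frac{pf}{\beta}\right)
 +(1-\beta)\,\E\phi_s\left(\frac{ph}{1-\beta}\right).
\]
Hence $\T$ maps $E^{\phi_s}(\mu)$ into itself and, by induction,
\begin{equation}\label{e:bound}
 \sup_{n\ge0}\,\E\phi_s\left(\frac{p\,\T^nf}{\beta}\right)
 \le\max\left\{\E\phi_s\left(\frac{pf}{\beta}\right),\
 \E\phi_s\left(\frac{ph}{1-\beta}\right)\right\}<\infty .
\end{equation}

\emph{Step 2: Existence.} The time-additive recursion $f\mapsto\beta\,\E_t[f'+h]$ is a
contraction on $E^{\phi_r}(\mu)$. Let $v_0$ be its fixed point. Jensen's inequality
gives $\T v_0\ge v_0$, and $\T$ is monotone, so $v_n=\T^nv_0$ increases to a limit $v$.
By (\ref{e:bound}) and Fatou's lemma, $v$ is finite and belongs to $E^{\phi_r}(\mu)$.
Monotone convergence in $v_{n+1}=\beta\log\E_te^{v_n'+h}$ gives $v=\T v$. This proves
(i).

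\emph{Step 3: Stability and uniqueness.} Let $f,g\in E^{\phi_1}(\mu)$. We have
$\E_tm_f=1$, and $\log m_f=f'+h-\T f/\beta$ lies in $E^{\phi_1}$, so all moments of
$m_f$ are finite. By Lemma \ref{l:radius}, $\rho(\D_f;E^{\phi_s})=\beta$ for all
$s\ge1$, which proves (iii). Next, by Jensen's inequality,
\begin{equation}\label{e:sub}
 \T g-\T f=\beta\log\E_t\left[m_fe^{g'-f'}\right]\ge\D_f(g-f).
\end{equation}
If $f$ and $g$ are both fixed points, iterating (\ref{e:sub}) gives
$g-f\ge\D_f^n(g-f)$. The right-hand side tends to zero in norm, so $g\ge f$. Exchanging
$f$ and $g$ proves (ii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:rate}]
Let $f_n=\T^nf$. Using (\ref{e:sub}) at $v$ and at $f_n$ gives
$\D_v(f_n-v)\le f_{n+1}-v\le\D_{f_n}(f_n-v)$, and therefore
\[
 \D_v^n(f-v)\le f_n-v\le\D_{f_{n-1}}\cdots\D_{f_0}(f-v).
\]
Put $\tau=\beta/\delta$. Since $\log m_{f_n}=f_n'+h-f_{n+1}/\beta$, the bound
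(\ref{e:bound}) with $s=1$ and H\"older's inequality give a single $K<\infty$ that
bounds the moments of order $1/(1-\tau)$ of $m_v$ and of every $m_{f_n}$. By Lemma
\ref{l:radius}, each outer term in the display has norm at most
$2K\delta^n\|f-v\|_{\phi_s}$. The middle term then has norm at most twice this.
\end{proof}

\subsection{Proof for Section \ref{s:learn}}

\begin{proof}[Proof of Theorem \ref{t:learn}]
Steps 1, 2 and 3 above apply to any operator $\T f=\beta\,\mathcal R(f'+h)$ for which
$\mathcal R$, a map from $E^{\phi_1}$ to functions of the current state, has the
following three properties, used one in each step.
\begin{enumerate}
\item[(a)] There is a $p_0$ such that $\E\phi_s(p\mathcal RZ)\le\E\phi_s(pZ)$ for all
$Z$, all $s\ge1$ and all $p\ge p_0$.
\item[(b)] $\mathcal R$ is monotone, $\mathcal RZ\ge\E_tZ$, and
$\mathcal RZ_n\uparrow\mathcal RZ$ whenever $Z_n\uparrow Z$.
\item[(c)] For each $Z$ there is a change of measure $m$ with $\log m\in E^{\phi_1}$
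such that $\mathcal RY-\mathcal RZ\ge\E_t[m(Y-Z)]$ for all $Y$.
\end{enumerate}
For (a), let $p\ge\max(1,a)$. Two applications of Lemma \ref{l:jensen} give
\[
 \E\phi_s(p\mathcal RZ)\le\E\phi_s(p\mathcal SZ)\le\E\phi_s(pZ).
\]
The second inequality is the lemma for $aZ$ and $p/a$ when $a>0$, and is the ordinary
Jensen inequality when $a=0$. In particular, $\mathcal SZ$ and $\mathcal RZ$ lie in
$E^{\phi_1}$.

Property (b) follows from Jensen's inequality and monotone convergence, applied first
to $\mathcal S$ and then to the outer expectation.

For (c), take $m$ from (\ref{e:m}), so that $\log m\in E^{\phi_1}$. Its first factor is
$\mathcal G$-measurable and has mean one given $\hat\xi_t$. Its second factor has mean
one given $\mathcal G$. Thus $\E_tm=1$. Jensen's inequality, used as in (\ref{e:sub}),
gives
\[
 \mathcal RY-\mathcal RZ\ge\E_t\left[e^{\mathcal SZ-\mathcal RZ}
 (\mathcal SY-\mathcal SZ)\right],\qquad
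 \mathcal SY-\mathcal SZ\ge\E\left[\left.e^{a(Z-\mathcal SZ)}(Y-Z)\right|
 \mathcal G\right].
\]
Substituting the second inequality into the first proves (c).
\end{proof}

\subsection{Proof for Section \ref{s:ez}}

\begin{proof}[Proof of Theorem \ref{t:ez}]
All expectations in this proof are taken under the distorted stationary law. Let
$q=\log\frac{1-\beta}{1-b}-\kappa^{-1}\log\iota$, which lies in
$E^{\phi_r}(\tilde\mu)$. Then
\[
 e^{\T f}=(1-b)e^{q}+b\exp\left(\kappa^{-1}\log\tilde\E_te^{\kappa f'}\right).
\]
Let $f\in E^{\phi_r}(\tilde\mu)$ and $p\ge\max(1,|\kappa|)$. Apply the convexity in
Lemma \ref{l:jensen} to this average, and then apply the inequality in that lemma to
$\kappa f'$ and $p/|\kappa|$. As $\phi_r$ is even, we obtain
\[
 \E\phi_r(p\,\T f)\le(1-b)\,\E\phi_r(pq)+b\,\E\phi_r(pf).
\]
So $\sup_n\E\phi_r(p\,\T^nf)<\infty$. The operator $\T$ is monotone, and
$v_0=q+\log(1-b)$ satisfies $\T v_0\ge v_0$. Hence $v_n=\T^nv_0$ increases to a limit
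$v$, which lies in $E^{\phi_r}(\tilde\mu)$ by Fatou's lemma. Finally, $e^{\kappa v_n'}$
is dominated by the integrable variable $e^{\kappa v_0'}+e^{\kappa v'}$, so we may pass
to the limit in $v_{n+1}=\T v_n$ to get $v=\T v$.
\end{proof}

\begin{thebibliography}{99}

\bibitem[Amann(1976)]{A76}
Amann, H. (1976). Fixed point equations and nonlinear eigenvalue problems in ordered
Banach spaces. \emph{SIAM Review} 18, 620--709.

\bibitem[Borovi\v{c}ka and Stachurski(2020)]{BS20}
Borovi\v{c}ka, J. and J. Stachurski (2020). Necessary and sufficient conditions for
existence and uniqueness of recursive utilities. \emph{Journal of Finance} 75,
1457--1493.

\bibitem[Briand and Hu(2006)]{BH06}
Briand, P. and Y. Hu (2006). BSDE with quadratic growth and unbounded terminal value.
\emph{Probability Theory and Related Fields} 136, 604--618.

\bibitem[Briand and Hu(2008)]{BH08}
Briand, P. and Y. Hu (2008). Quadratic BSDEs with convex generators and unbounded
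terminal conditions. \emph{Probability Theory and Related Fields} 141, 543--567.

\bibitem[Christensen(2022)]{C22}
Christensen, T. M. (2022). Existence and uniqueness of recursive utilities without
boundedness. \emph{Journal of Economic Theory} 200, 105413. arXiv:2008.00963.

\bibitem[Epstein and Zin(1989)]{EZ89}
Epstein, L. G. and S. E. Zin (1989). Substitution, risk aversion, and the temporal
behavior of consumption and asset returns: A theoretical framework.
\emph{Econometrica} 57, 937--969.

\bibitem[Hansen and Sargent(1995)]{HS95}
Hansen, L. P. and T. J. Sargent (1995). Discounted linear exponential quadratic
Gaussian control. \emph{IEEE Transactions on Automatic Control} 40, 968--971.

\bibitem[Hansen and Sargent(2001)]{HS01}
Hansen, L. P. and T. J. Sargent (2001). Robust control and model uncertainty.
\emph{American Economic Review} 91(2), 60--66.

\bibitem[Hansen and Sargent(2007)]{HS07}
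Hansen, L. P. and T. J. Sargent (2007). Recursive robust estimation and control without
commitment. \emph{Journal of Economic Theory} 136, 1--27.

\bibitem[Hansen and Scheinkman(2012)]{HSch12}
Hansen, L. P. and J. A. Scheinkman (2012). Recursive utility in a Markov environment
with stochastic growth. \emph{Proceedings of the National Academy of Sciences} 109,
11967--11972.

\bibitem[Ju and Miao(2012)]{JM12}
Ju, N. and J. Miao (2012). Ambiguity, learning, and asset returns.
\emph{Econometrica} 80, 559--591.

\bibitem[Klibanoff et~al.(2009)]{KMM09}
Klibanoff, P., M. Marinacci, and S. Mukerji (2009). Recursive smooth ambiguity
preferences. \emph{Journal of Economic Theory} 144, 930--976.

\bibitem[Krasnosel'skii(1964)]{K64}
Krasnosel'skii, M. A. (1964). \emph{Positive Solutions of Operator Equations}.
Noordhoff.

\bibitem[Krasnosel'skii and Rutickii(1961)]{KR61}
Krasnosel'skii, M. A. and Ya. B. Rutickii (1961). \emph{Convex Functions and Orlicz
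Spaces}. Noordhoff.

\bibitem[Marinacci and Montrucchio(2010)]{MM10}
Marinacci, M. and L. Montrucchio (2010). Unique solutions for stochastic recursive
utilities. \emph{Journal of Economic Theory} 145, 1776--1804.

\bibitem[Meyn and Tweedie(1993)]{MT93}
Meyn, S. P. and R. L. Tweedie (1993). \emph{Markov Chains and Stochastic Stability}.
Springer.

\bibitem[Montrucchio and Stanca(2026)]{MS26}
Montrucchio, L. and L. Stanca (2026). Uniqueness of recursive utility with unbounded
consumption and non-expected utility. arXiv:2610.03157.

\end{thebibliography}

\end{document}
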